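\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\br}{\bar\rho}

\begin{document}

\title{Autocorrelation of spectral determinants\\ on chaotic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The autocorrelation function of the spectral determinant is determined, on the scale of the mean level spacing, for quantum graphs of bounded valency without time-reversal symmetry. If the classical dynamics mixes rapidly and short cycles are rare, the normalized function is that of the circular unitary ensemble. This holds for each individual graph, with an explicit error. For directed graphs whose short periodic orbits are well separated we also find the mean square of the determinant, including its non-universal constant. For binary and $q$-nary graphs this proves the predicted limit of the variance of the coefficients of the characteristic polynomial, averaged over a window of indices. The proof uses real stable polynomials.
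\end{abstract}

\section{Introduction}

The spectrum of a quantum graph is the zero set of an explicit function, its spectral determinant. Harrison, Kirsten and Texier \cite{HKT} evaluated this function, with its normalization, for all local self-adjoint matching conditions. A principal reason for wanting such formulae is the conjecture that a graph with chaotic classical dynamics behaves like a random matrix \cite{KS}; see \cite{BG} for a recent survey. Here we prove this for the second moment of the determinant when time-reversal symmetry is broken.

Up to an elementary factor, the determinant at energy $k^2$ is
\begin{equation}
 D(k)=\det\big(1-U(k)\big), \qquad\text{where}\qquad \det\big(1-zU(k)\big)=\sum_{n=0}^N a_n(k)z^n
\end{equation}
and $U(k)$ is the unitary evolution matrix on the $N$ directed bonds. We write $\langle\cdot\rangle$ for the spectral average and $Z=\langle|D|^2\rangle$. In the circular unitary ensemble (CUE) every $a_n$ has variance one \cite{HKSSZ}, so the autocorrelation function of the determinant is asymptotically $\sin\pi y/\pi y$. Kettemann, Klakow and Smilansky \cite{KKS} proposed this function as a test of quantum chaos, and Kottos and Smilansky \cite{KS} studied it on graphs.

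For binary graphs Tanner \cite{T} found, numerically and in the diagonal approximation, that $\langle|a_n|^2\rangle$ is again flat, but at a height fixed by the classical dynamics. The height is $1/2$ when $N$ is a power of two, and the analogous prediction for $q$-nary graphs is $(q-1)/q$ \cite{BHJ,BHS}. Harrison and Hudgins \cite{HH} obtained an exact pseudo orbit formula for binary graphs and reached the same limit by counting pseudo orbits. To our knowledge none of these arguments controls the error when $n$ is proportional to $N$. That is the range which determines the autocorrelation function, and in it a typical orbit has of order $N$ self-intersections.

Related field-theoretic derivations \cite{NZ,GA,PW} rest on saddle-point approximations. Rigorous results exist for the second moment of the determinant of Wigner and band matrices \cite{GK,Sh}, and for mesoscopic statistics of random quantum graphs \cite{MO}. Those models have far more randomness than a fixed graph.

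Our hypotheses involve the classical mixing time $T$, a number $\delta$ which is small when short cycles are rare, and the ratio $\Lambda$ of the longest to the mean bond length. These, and the admissible vertex conditions, are defined in Section \ref{sec:model}. The mean level spacing is $2\pi/\cL$.

\begin{theorem}\label{thm:main}
Consider an admissible graph with parameters $q,\kappa$, and put $c=1/(900q)$. There is a constant $C=C(q,\kappa)$ such that, for every real $y$ and every function $g$ on $[0,1]$ with Lipschitz constant one,
\begin{align}
 \left|\frac{\big\langle D(k+2\pi y/\cL)\,\overline{D(k)}\big\rangle}{Z}-\ue^{\ui\pi y}\,\frac{\sin\pi y}{\pi y}\right|&\le C\Lambda\, T\delta^{c}\,|y| , \label{eq:main1}\\
 \left|\frac1Z\sum_{n=0}^N\langle|a_n|^2\rangle\, g(n/N)-\int_0^1g(\rho)\,\ud\rho\right|&\le C\,T\delta^{c}. \label{eq:main2}
\end{align}
\end{theorem}

Neither the graph nor its vertex conditions are random. If $T=O(\log N)$, a girth exceeding a large multiple of $\log\log N$ is enough to make $T\delta^c$ vanish as $N\to\infty$.

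The normalization $Z$ is not universal. Let $M$ be the classical transition matrix and $M^{(2)}$ the matrix of its squared entries. Let $\det'(1-M)$ be the determinant with the zero eigenvalue omitted.

\begin{theorem}\label{thm:const}
Consider admissible graphs with $N\to\infty$, fixed $q,\kappa$, and all vertices of type I. Suppose that for some constants $C_0$, $\alpha>0$ and $\vartheta\in(0,1)$:
\begin{enumerate}
\item[(a)] $|(M^r)_{cb}-1/N|\le C_0\vartheta^r$ for all $b,c,r$, and $\delta\le N^{-\alpha}$;
\item[(b)] $\sup_{r\ge1}\Tr M^r\le N^{o(1)}$;
\item[(c)] no path of at most $\alpha\log N$ bonds contains bonds of two different primitive periodic orbits of length at most $\alpha\log N$.
\end{enumerate}
Then
\begin{equation}\label{eq:const}
 Z=\big(1+o(1)\big)\,N\mathcal{A},\qquad \mathcal{A}=\frac{\det(1-M^{(2)})}{\det'(1-M)} .
\end{equation}
Moreover, for some $c'>0$, the mean of $\langle|a_n|^2\rangle$ over any set of at least $N^{1-c'}$ consecutive indices is $(1+o(1))\mathcal{A}$.
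\end{theorem}

All $q$-nary graphs satisfy these hypotheses, and $\mathcal A=(q-1)/q$ when $N$ is a power of $q$.

The proof regards $Z$ as the partition function of an isotropic ferromagnet and shows that this ferromagnet is completely ordered. The underlying $U(2)$ symmetry was exploited in \cite{NZ}. What replaces the saddle-point approximation is that the correlation functions are the coefficients of a real stable polynomial. Such polynomials go back to the Lee--Yang theorem \cite{LS,BB} and have been applied to exclusion processes \cite{BBL} and belief propagation \cite{SV}. As we recall it, stability is also combined with pinned spins in a 2026 OpenAI preprint on the quantum Heisenberg ferromagnet; no result of that work is used here.

Section \ref{sec:model} fixes the model and Section \ref{sec:poly} introduces the polynomial. Section \ref{sec:vertex} shows that its logarithmic derivatives follow the classical dynamics. Section \ref{sec:equil} deduces a law of large numbers for the sets of bonds that contribute to $Z$. Theorems \ref{thm:main} and \ref{thm:const} are proved in Sections \ref{sec:auto} and \ref{sec:const}, and the latter ends with examples. The Appendix proves a coefficient bound for stable polynomials.

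\section{Graph model}\label{sec:model}

The graph has $N$ directed bonds with lengths $L_b$. We set $\cL=\sum_bL_b$ and $\Lambda=N\max_bL_b/\cL$. At a vertex $v$ there are $d_v$ incoming and $d_v$ outgoing bonds, and a unitary matrix $\sigma^v$ maps incoming to outgoing amplitudes. These blocks form an $N\times N$ unitary matrix $\bS$, and
\begin{equation}
 U(k)=\bS\,\mathrm{diag}\big(\ue^{\ui kL_b}\big),\qquad M_{cb}=|\bS_{cb}|^2 .
\end{equation}
The matrix $M$ is doubly stochastic. The graph is \emph{admissible} with parameters $q$ and $\kappa>0$ if $2\le d_v\le q$ and each vertex is of one of the following types.
\begin{itemize}
\item \emph{Type I.} Every entry of $\sigma^v$ has squared modulus at least $\kappa$.
\item \emph{Type II (no back-scattering).} Here $d_v\ge4$ and, for a suitable numbering of the incoming and outgoing bonds, the diagonal of $\sigma^v$ vanishes. The other entries have squared modulus at least $\kappa$.
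\end{itemize}

The \emph{mixing time} is any integer $T\ge1$ with $|(M^T)_{cb}-1/N|\le1/(2N)$ for all $b,c$. Here $M^T$ is a power; transposes are written $M^\top$. Thus $M^T$ and its transpose have entries at most $2/N$, and they reduce the $\ell^1$ norm of a vector of mean zero by at least a factor two.

A \emph{path} is a sequence of bonds with $M_{b_{i+1}b_i}>0$, and we allow the empty path at each vertex. A \emph{periodic orbit} is a cyclic sequence with the same property. Its \emph{weight} is the product of the transition probabilities, and it is \emph{primitive} if it does not repeat a shorter orbit. Lengths of paths and orbits count bonds.

Fix any integer $R\ge1$. If two different paths of length at most $2R$ both lead from $u$ to $v$, we call $u$ and $v$ \emph{irregular}. Put
\begin{equation}
 \delta=\frac{1+\#\{\text{irregular vertices}\}}{N}+(1-\kappa)^R .
\end{equation}

We take rationally independent lengths and let $\langle\cdot\rangle$ be the mean over $k\in[0,\infty)$. The phases $kL_b$ then behave as independent uniform variables. Expanding in principal minors over sets $I$ of bonds, with $L_I=\sum_{b\in I}L_b$, gives
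\begin{equation}\label{eq:minors}
 \langle|a_n|^2\rangle=\sum_{|I|=n}|\det\bS_{II}|^2,\qquad
 \big\langle D(k+k')\overline{D(k)}\big\rangle=\sum_I|\det\bS_{II}|^2\,\ue^{\ui k'L_I}.
\end{equation}
Only \eqref{eq:minors} is used below.

The model also covers the magnetic Laplacians of \cite{HKT} whose vertex scattering matrices are independent of $k$. An undirected bond gives two directed bonds with phases $(k\pm A_b)L_b$. If the undirected lengths are rationally independent and $\langle\cdot\rangle$ includes the mean over the fluxes $A_bL_b$, then \eqref{eq:minors} holds again. Inserting plane waves in the formula of \cite{HKT} shows that the zeta-regularized determinant at energy $k^2$ is a constant multiple of $k^p\ue^{-\ui k\cL/2}D(k)$ for an integer $p$. The exponential cancels the phase $\ue^{\ui\pi y}$ in \eqref{eq:main1}.

Until Section \ref{sec:const}, constants $C$ and those in $O(\cdot)$ depend only on $q$ and $\kappa$.

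\section{Generating polynomial}\label{sec:poly}

\subsection{A single vertex}

Attach to each bond a copy of $\mathbb R^2$ with basis $|0\rangle,|1\rangle$, and let $\hat n=|1\rangle\langle1|$. Basis vectors of a tensor product are labelled by sets of occupied bonds. Let $W_v$ map the incoming factors at $v$ to the outgoing ones, with entries $W_v(J,I)=|\det\sigma^v_{JI}|^2$. This is zero if $|I|\ne|J|$. For vectors $\psi_i,\phi_o$ attached to the incoming and outgoing bonds,
\begin{equation}\label{eq:CB}
 \Big(\bigotimes_o\phi_o\Big)^{\!\top}W_v\Big(\bigotimes_i\psi_i\Big)=\frac{\det\big(\sigma^v_{oi}\,\phi_o^\top\psi_i\big)}{\det\sigma^v}.
\end{equation}
Indeed, for $\psi_i=(1,a_i)$ and $\phi_o=(1,b_o)$ both sides equal $\det(1+\sigma^{v\dagger}\mathrm{diag}(b)\,\sigma^v\mathrm{diag}(a))$ by the Cauchy--Binet formula, and both sides are multilinear.

It follows that $W_vg^{\otimes d_v}=g^{\otimes d_v}W_v$ for every $2\times2$ matrix $g$. Hence $P=\bigotimes_vW_v$ satisfies
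\begin{equation}\label{eq:P}
 P_{JI}=|\det\bS_{JI}|^2,\qquad \Tr P=Z,\qquad Pg^{\otimes N}=g^{\otimes N}P .
\end{equation}

A bond $c$ has two \emph{legs}: $c^-$ at its initial vertex and $c^+$ at its terminal vertex. We write $\bar j$ for the other leg of the bond containing $j$. In a term $P_{JI}$ the occupation numbers of the legs are $n_{c^+}=1_{c\in I}$ and $n_{c^-}=1_{c\in J}$. A real \emph{field} $\xi$ on the legs multiplies this term by $\ue^{\xi\cdot n}$, which defines $W_v^\xi$ and $P^\xi$.

Fix a density $\rho\in(0,1)$ and put
\[
 \br=1-\rho,\qquad \omega=\sqrt{\rho\br},\qquad e_0=(\sqrt{\br},\sqrt\rho),\qquad e_1=(-\sqrt\rho,\sqrt{\br}).
\]
With one variable $z_j$ for each leg, define
\begin{equation}
 w_v(z)=\Big(\bigotimes_o(e_0-z_oe_1)\Big)^{\!\top}W_v^\xi\Big(\bigotimes_i(e_0+z_ie_1)\Big).
\end{equation}
For $\xi=0$, formula \eqref{eq:CB} gives
\begin{equation}\label{eq:w0}
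 w_v(z)=\det\big(1-\sigma^{v\dagger}\,\mathrm{diag}(z_o)\,\sigma^v\,\mathrm{diag}(z_i)\big).
\end{equation}

A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. The polynomial \eqref{eq:w0} is stable, since $\mathrm{diag}(z_i)^{-1}-\sigma^{v\dagger}\mathrm{diag}(z_o)\sigma^v$ has negative definite imaginary part there. A field acts on each variable by a real M\"obius map of positive determinant, so $w_v$ is stable for every $\xi$.

\subsection{The whole graph}

For numbers $x_c\in[0,1]$, also written $x_{c^\pm}$, let
\begin{equation}\label{eq:F}
 F(z)=\prod_c\big(1-x_c\partial_{c^+}\partial_{c^-}\big)\prod_vw_v(z)=\Tr\Big[P^\xi\bigotimes_cg_c(z)\Big],
\end{equation}
where
\[
 g_c(z)=(e_0+z_{c^+}e_1)(e_0-z_{c^-}e_1)^\top+x_c\,e_1e_1^\top .
\]
We write $F^\xi$ when the field matters. The matrix $g_c(0)=x_c+(1-x_c)e_0e_0^\top$ has non-negative entries. So $F(0)>0$ is a sum of non-negative weights over pairs $(I,J)$, and we let $\EE$ be the corresponding expectation.

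If $\xi=0$, then $F$ is independent of $\rho$ by \eqref{eq:w0}, and each monomial has equal degree in the $+$ and $-$ variables. Taking $\rho=0$ shows that in this case
\begin{equation}\label{eq:F0}
 F^0(0)=\sum_IP_{II}\prod_{c\in I}x_c\le Z .
\end{equation}

We use two standard facts. First, for $x\ge0$ the operator $1-x\partial_j\partial_k$ takes a stable polynomial to a stable polynomial or to zero \cite{LS,BB}. So $F$ is stable. It is also multi-affine, meaning of degree at most one in each variable. Second, a stable multi-affine polynomial satisfies
\begin{equation}\label{eq:Rayleigh}
 \partial_jF\,\partial_kF\ge F\,\partial_j\partial_kF
\end{equation}
at every real point \cite{Br}. Define
\begin{equation}
 m_j=\partial_j\log F(0),\qquad K_{jk}=-\partial_j\partial_k\log F(0)\ge0 ,
\end{equation}
and note that $K_{jj}=m_j^2$. The next lemma, proved in the Appendix, says that these quantities control all higher derivatives.

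\begin{lemma}\label{lem:szasz}
Let $A$ be a non-empty set of at most $2q$ legs such that $|m_j|\le\eps$ and $K_{jk}\le\eps^2$ for all $j,k\in A$. Write $\partial_A=\prod_{j\in A}\partial_j$. Then at $z=0$, for every leg $l$,
\[
 \Big|\frac{\partial_AF}{F}\Big|\le C\eps^{|A|},\qquad \Big|\partial_l\,\frac{\partial_AF}{F}\Big|\le C\eps^{|A|-1}\sum_{k\in A}K_{lk}.
\]
\end{lemma}

Conservation of the number of occupied bonds gives exact sum rules.

\begin{lemma}\label{lem:ward}
For every bond $c$ and $l=c^\pm$,
\begin{align}
 \sum_j(1-x_j)m_j&=0,\label{eq:W1}\\
 \sum_j(1-x_j)K_{lj}+2x_cK_{l\bar l}&=1+2x_cm_lm_{\bar l}\pm\omega^{-1}(1-2\rho)m_l,\label{eq:W2}\\
 \EE\, n_{c^+}&=\rho+\omega(m_{c^+}-x_cm_{c^-})+(1-2\rho)x_c(K_{c^+c^-}-m_{c^+}m_{c^-}).\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
Let $E_{ab}=e_ae_b^\top$, so that $\hat n=\rho E_{00}+\omega(E_{01}+E_{10})+\br E_{11}$. At $z=0$, dropping the index $c$,
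\[
 g=E_{00}+xE_{11},\qquad \partial_+g=E_{10},\qquad\partial_-g=-E_{01},\qquad\partial_+\partial_-g=-E_{11}.
\]
Multiplying out gives
\begin{align*}
 [\hat n,g]&=\omega(1-x)(\partial_+g+\partial_-g),\\
 [\hat n,\partial_\pm g]&=\omega\big(g+(1+x)\partial_+\partial_-g\big)\pm(1-2\rho)\partial_\pm g,\\
 \hat ng&=\rho g+\omega(\partial_+g-x\partial_-g)-(1-2\rho)x\,\partial_+\partial_-g .
\end{align*}
The last line is \eqref{eq:W3}. Since $P^\xi$ commutes with $\sum_c\hat n_c$, we have $\Tr(P^\xi[\sum_c\hat n_c,Y])=0$ for every $Y$. The choice $Y=\bigotimes g_c$ gives \eqref{eq:W1}. The choice $Y=\partial_l\bigotimes g_c$, combined with \eqref{eq:W1}, gives \eqref{eq:W2}.
\end{proof}

\section{Equations at a vertex}\label{sec:vertex}

Let $Q$ be a set of bonds containing all loops, and let $t\in(0,1]$. We take $x_c=0$ on $Q$ and $x_c=1-t$ elsewhere. We call $F$ \emph{$\eps$-small} if
\begin{equation}\label{eq:small}
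 |m_j|\le\eps \quad\text{and}\quad K_{\bar k\bar k'}\le\eps^2
\end{equation}
for all legs $j$, and for all distinct legs $k,k'$ at a common vertex whose bonds are not in $Q$. Informally, the second condition says that a wave leaving a vertex seldom returns to it.

For legs $j,k$ at one vertex, let $M_{jk}=M_{kj}$ be the transition probability between their bonds if one is incoming and the other outgoing, and zero otherwise. A pair of an incoming and an outgoing leg with $M_{jk}=0$ is \emph{forbidden}. The \emph{equilibrium law} of the occupation numbers at $v$ is
\begin{equation}\label{eq:pi}
 \pi_v^\rho(I,J)=\rho^{|I|}\,\br^{\,d_v-|I|}\,W_v(J,I).
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $\eps$ be less than a small constant. Suppose that $\|\xi\|_\infty\le\eps^4$ and that $F$ is $\eps$-small. Let $j$ be a leg at $v$, let $l$ be any leg, and let $f$ be a function of the occupation numbers at $v$ with $|f|\le1$. With sums over the legs $k$ at $v$,
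\begin{align}
 \EE f&=\pi_v^\rho(f)+O(\eps),\label{eq:V1}\\
 m_j&=\sum_kM_{jk}\,x_km_{\bar k}+O(\eps^3),\label{eq:V2}\\
 \Big|K_{lj}-\sum_kM_{jk}(\delta_{kl}+x_kK_{l\bar k})\Big|&\le\sum_kH_{jk}(\delta_{kl}+x_kK_{l\bar k}).\label{eq:V3}
\end{align}
Here $H_{jk}=C\eps^4$ for a forbidden pair and $H_{jk}=C\eps^2$ otherwise. In particular $K_{c^+c^-}\le C\eps^2$ for $c\notin Q$.
\end{lemma}

\begin{proof}
On a function that is affine in $z_k$, the operator $1-x_k\partial_k\partial_{\bar k}$ acts as the substitution $z_k\mapsto z_k-x_k\partial_{\bar k}$. Thus $F$ is obtained by applying $w_v(z_k-x_k\partial_{\bar k})$ to a multi-affine polynomial in the variables of the other vertices. The operators $x_k\partial_{\bar k}$ commute with the variables at $v$, because loops lie in $Q$. They square to zero on multi-affine polynomials, so $w_v(z_k-x_k\partial_{\bar k})$ can be inverted near $z=0$ by a finite Taylor expansion.

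Now replace $w_v$ in \eqref{eq:F} by any multi-affine polynomial $\tilde w$, and call the result $\tilde F$. With $h=\tilde w/w_v$ we obtain the exact identity
\begin{equation}\label{eq:SD}
 \frac{\tilde F}{F}=\sum_{A}\Big(\prod_{k\in A}(-x_k)\Big)\,\partial_Ah\;\frac{\partial_{\bar A}F}{F},
\end{equation}
where $A$ runs over the sets of legs at $v$ and $\bar A=\{\bar k:k\in A\}$.

For \eqref{eq:V1}, define $\tilde w$ by multiplying the entries of $W_v^\xi$ by $f$. Then $h(0)=\pi^\rho_v(f)+O(\eps^4)$, and the terms with $A\ne\emptyset$ are $O(\eps)$ by Lemma \ref{lem:szasz}.

Next take $\tilde w=\partial_jw_v$, so that $\tilde F=\partial_jF$ and $h=\partial_j\log w_v$. For $\xi=0$, formula \eqref{eq:w0} shows that $\log w_v$ is even, with
\[
 \log w_v=-\sum_{o,i}|\sigma_{oi}|^2z_oz_i-\frac12\sum_{o,o',i,i'}\sigma_{oi}\overline{\sigma_{oi'}}\sigma_{o'i'}\overline{\sigma_{o'i}}\,z_oz_{o'}z_iz_{i'}+\cdots .
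\]
No monomial of degree four contains a forbidden pair. The field changes each derivative that occurs by $O(\eps^4)$. Evaluating \eqref{eq:SD} at zero with Lemma \ref{lem:szasz} now gives \eqref{eq:V2}.

Finally apply $-\partial_l$ to \eqref{eq:SD} and evaluate at zero. By Lemma \ref{lem:szasz}, a derivative of $\log w_v$ of order $r$ appears multiplied by at most
\[
 C\eps^{r-2}\sum_k(\delta_{kl}+x_kK_{l\bar k}),
\]
where $k$ runs over the $r-1$ indices of that derivative which accompany $j$. Order two gives the main term in \eqref{eq:V3}, with coefficients accurate to $O(\eps^4)$. Odd orders and orders at least six have coefficients $O(\eps^4)$. Order four has coefficient $O(\eps^2)$, and $O(\eps^6)$ if $(j,k)$ is forbidden. This proves \eqref{eq:V3}. The last assertion is the case $j=c^-$, $l=c^+$.
\end{proof}

Mixing now makes the bounds \eqref{eq:small} improve themselves.

\begin{lemma}\label{lem:boot}
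Let $Q$ be the set of bonds incident to an irregular vertex. Suppose that
\begin{equation}\label{eq:par}
 T^3\eps^{1/2}\le c_0,\qquad \delta\le\eps^3,\qquad \frac1{tN}\le\eps^3,\qquad \rho\br\ge\eps,\qquad\|\xi\|_\infty\le\eps^4,
\end{equation}
where $c_0(q,\kappa)>0$ is small, and that $F$ is $\eps$-small.
\begin{enumerate}
\item[(i)] The second bound in \eqref{eq:small} holds with $\eps^2/2$ in place of $\eps^2$.
\item[(ii)] If also $t\le\eps^2$, $|Q|\le\eps tN$ and $\big|\EE|I|/N-\rho\big|\le\eps^2$, then $|m_j|\le\eps/2$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k,k'$ be as in \eqref{eq:small}. Their vertex $v$ is regular. Put $l=\bar k$ and $y_a=\delta_{al}+K_{l\bar a}$. Define matrices on the legs by $\cM_{\bar ja}=M_{ja}$ and $\cH_{\bar ja}=H_{ja}$ for $j,a$ at a common vertex, with all other entries zero.

The matrix $\cM$ is the direct sum of $M$ and $M^\top$. It runs the classical walk forwards on the $+$ legs and backwards on the $-$ legs. The row and column sums of $\cH$ are $O(\eps^2)$. By \eqref{eq:V3} and \eqref{eq:W2},
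\[
 0\le y\le 1_l+(\cM+\cH)y,\qquad \|y\|_1\le1+2/t .
\]

Iterate this inequality $2T$ times and expand in words in $\cM$ and $\cH$. A word of length $2T$ with at most one $\cH$ contains $\cM^T$, so the entries of the sum of these words are $O(1/N)$. The words of a given length with at least two letters $\cH$ have total row sums $O(T^2\eps^4)$. We obtain first $\|y\|_\infty\le CT$, and then
\begin{equation}\label{eq:words}
 K_{\bar k\bar k'}\le y_{k'}\le\sum_{r<2T}(\cM^r)_{k'\bar k}+\sum_{r,r'<2T}(\cM^{r'}\cH\cM^r)_{k'\bar k}+\frac{C}{tN}+CT^3\eps^4 .
\end{equation}

The entry $(\cM^r)_{a\bar k}$ is the probability that the walk leaving $v$ through $k$ enters a vertex through $a$ after $r+1$ bonds. For $r=R$ at most one path contributes, because $v$ is regular. Each transition has probability at most $1-\kappa$, so the entry is at most $(1-\kappa)^R\le\delta$. By double stochasticity the same bound holds for all $r\ge R$. For $r<R$ the walk cannot return to $v$. The first sum in \eqref{eq:words} is therefore at most $2T\delta$.

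For the second sum, the symmetry $\cM_{ab}=\cM_{\bar b\bar a}$ gives
\[
 (\cM^{r'}\cH\cM^r)_{k'\bar k}=\sum_{j,a}(\cM^{r'})_{j\bar k'}\,H_{ja}\,(\cM^r)_{a\bar k}.
\]
If $\max(r,r')\ge R$, this is at most $\delta$. Otherwise a non-zero term describes two walks of at most $R$ bonds which leave $v$ through different legs and enter a common vertex through $a$ and $j$. They cannot run in the same direction, since $v$ is regular. If they run in opposite directions and $M_{ja}>0$, they join to form a path from $v$ to itself, which is also excluded. So only forbidden pairs contribute, and the expression is $O(\eps^4)$.

Altogether $K_{\bar k\bar k'}\le CT^3\eps^3\le\eps^2/2$.

(ii) Let $u^\pm=(m_{c^\pm})_c$ and $X=\mathrm{diag}(x_c)$, and let $\av$ denote the mean over bonds. Equation \eqref{eq:V2} reads
\[
 u^-=MXu^-+O(\eps^3),\qquad u^+=M^\top Xu^++O(\eps^3).
\]
Iterating $T$ times gives $\|u^\pm\|_\infty\le2\|u^\pm\|_1/N+CT\eps^3$. We also have $\|(1-X)u^\pm\|_1\le CN\eps^3$, so the contraction of vectors of mean zero gives $\|u^\pm-\av u^\pm\|_1\le CTN\eps^3$. Hence
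\[
 \|u^\pm\|_\infty\le2|\av u^\pm|+CT\eps^3 .
\]
By \eqref{eq:W1}, $|\av u^++\av u^-|\le2\eps|Q|/(tN)\le2\eps^2$. Averaging \eqref{eq:W3} gives $\omega|\av u^+-\av u^-|\le C\eps^2$, and $\omega\ge\eps^{1/2}$. Thus $\|u^\pm\|_\infty\le C\eps^{3/2}\le\eps/2$.
\end{proof}

\section{Local equilibrium}\label{sec:equil}

In this section and the next we set
\begin{equation}\label{eq:eps}
 \eps=\delta^{1/(30q)} ,
\end{equation}
so that $1/N\le\eps^{30q}$. We may assume that $T^3\eps^{1/2}$ is less than any given small constant, since otherwise Theorem \ref{thm:main} is trivial.

The estimates above require $t>0$, whereas $Z$ corresponds to $t=0$. We pass between the two by proving a deviation bound that is exponentially stronger than the cost of introducing $t$.

\begin{proposition}\label{prop:equil}
For each $v$ let $f_v$ be a real function of the occupation numbers at $v$ with $|f_v|\le1$. Put
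\[
 \Xi(I,J)=\frac1N\sum_v\Big(f_v(I,J)-\pi_v^{|I|/N}(f_v)\Big).
\]
There is a constant $C_1(q,\kappa)$ such that the sum of $P_{JI}$ over all pairs with $|I\triangle J|\le4$ and $|\Xi(I,J)|>C_1\eps$ is at most $\eps Z$.
\end{proposition}

\begin{proof}
Fix $n=|I|$ and let $\rho=n/N$. If $\rho\br<\eps$ and $P_{JI}\neq0$, then all but $O(\eps N)$ vertices are empty, or all but $O(\eps N)$ are full. Comparison with \eqref{eq:pi} shows that $\Xi=O(\eps)$.

Assume from now on that $\rho\br\ge\eps$. Take $Q$ as in Lemma \ref{lem:boot} and $t=\eps^{12q+2}$. Since $|Q|\le2q\delta N$, both $1/(tN)$ and $|Q|/(tN)$ are less than $\eps^{20}$. The diagonal entries of $g_c(0)$ are at least $1-t$ off $Q$ and at least $\eps$ on $Q$. The off-diagonal entries are at least $t\eps$. Therefore
\begin{equation}\label{eq:cost}
 \Big(\bigotimes_cg_c(0)\Big)_{IJ}\ge\ue^{-3tN}\qquad\text{if }|I\triangle J|\le4 .
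\end{equation}

\emph{Step 1: zero field.} For $\xi=0$ all $m_j$ vanish. At $t=1$ the quantities $K_{\bar k\bar k'}$ in \eqref{eq:small} vanish too, because no path of two bonds leads from a regular vertex to itself. Lower $t$ continuously to its chosen value. Lemma \ref{lem:boot}(i), with $\eps^3$ in place of $\eps$, shows that $F^0$ stays $\eps^3$-small throughout. For $c\notin Q$ we thus have $\partial\log F^0(0)/\partial x_c=K_{c^+c^-}\le C\eps^6$. Hence
\begin{equation}\label{eq:free}
 F^0(0)\le\ue^{CN\eps^6}.
\end{equation}

\emph{Step 2: weak fields.} Let $\|\xi\|_\infty\le\eps^6$, and let $\xi+h$ be the field obtained by adding a real number $h$ on every $+$ leg. Define
\[
 \Phi(\xi)=\min_h\ \ue^{-hn}F^{\xi+h}(0).
\]
The terms in which all legs are empty or all are full show that the quantity being minimized is at least $\max(\ue^{-hn},\ue^{h(N-n)})\,\ue^{-CN\eps^6}$. By \eqref{eq:free} it is at most $\ue^{CN\eps^6}$ at $h=0$. It is strictly log-convex in $h$. So the minimizer $h(\xi)$ is unique, depends continuously on $\xi$, and is $O(\eps^5)$. At the minimizer $\EE|I|=n$.

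Move the field first from $0$ to $h(0)$, and then along $s\xi+h(s\xi)$ for $0\le s\le1$. At the start $\EE|I|/N=\rho+O(\eps^6)$ by \eqref{eq:W3}. On the first segment this mean moves monotonically to $\rho$, and on the second it equals $\rho$. Both parts of Lemma \ref{lem:boot} apply, so by continuity $F$ stays $\eps$-small. In particular \eqref{eq:V1} holds in the field $\xi+h(\xi)$.

\emph{Step 3: mixtures of fields.} Put $\tilde f_v=f_v-\pi_v^\rho(f_v)$ and $\lambda=c_1\eps^{12q}$, with $c_1>0$ small. We claim that
\begin{equation}\label{eq:mix}
 1+\lambda\tilde f_v=\sum_{\xi_v}p_v(\xi_v)\,\ue^{\xi_v\cdot n}\qquad\text{with }p_v\ge0,
\end{equation}
where $\xi_v$ runs over the fields equal to $\pm\eps^6$ on each leg at $v$ and zero elsewhere. These exponentials form a basis of the functions of the occupation numbers at $v$. For a single leg, the constant function $1$ has both coefficients at least $1/3$, and a bounded function has coefficients $O(\eps^{-6})$. Taking tensor products, $1$ has coefficients at least $3^{-2q}$ and $\tilde f_v$ has coefficients $O(\eps^{-12q})$. This proves \eqref{eq:mix}.

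Let $\xi$ vanish at $v$. Use $h(\xi)$ as a trial value in each $\Phi(\xi+\xi_v)$. By Step 2,
\[
 \sum_{\xi_v}p_v(\xi_v)\,\Phi(\xi+\xi_v)\le\Phi(\xi)\,\EE(1+\lambda\tilde f_v)\le\Phi(\xi)(1+C\lambda\eps).
\]
Apply this at each vertex in turn, starting from $\Phi(0)\le Z$. For every field, $\Phi(\xi)$ is at least the sum of the terms of $F^\xi(0)$ with $|I|=n$. Using \eqref{eq:cost} and \eqref{eq:mix}, we find
\[
 \sum_{|I|=n,\ |I\triangle J|\le4}P_{JI}\prod_v(1+\lambda\tilde f_v)\le Z\,\ue^{C\lambda\eps N+3tN}.
\]
The product is at least $\exp(\lambda N\Xi-4\lambda^2N)$, and $t\le\lambda\eps$. So for $C_1$ large, the pairs with $\Xi>C_1\eps$ have total weight at most $Z\ue^{-\lambda\eps N}\le Z\ue^{-\sqrt N}$.

Apply the same bound to $-f_v$ and sum over $n$. Since $2(N+1)\ue^{-\sqrt N}\le1/N\le\eps$, the proposition follows.
\end{proof}

\section{Autocorrelation function}\label{sec:auto}

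Proposition \ref{prop:equil} describes the occupation numbers at a given density. It does not say how the density is distributed. We now show that only the uniform distribution is compatible with both local equilibrium and the symmetry \eqref{eq:P}.

\subsection{Consequences of the symmetry}

Let $\Sigma_+=\sum_c|1\rangle\langle0|_c$ and $\Sigma_-=\Sigma_+^\top$, and put
\[
 \hat\rho=\frac1N\sum_c\hat n_c,\qquad \hat\mu=\frac{\Sigma_+\Sigma_-}{N^2},\qquad \Delta=\hat\rho(1-\hat\rho)+\frac{\hat\rho}{N}-\hat\mu .
\]
All of these commute with $P$. The operator $\Delta$ is an affine function of the Casimir operator, so it commutes with $\Sigma_\pm$ and with every $g^{\otimes N}$. It vanishes on states of maximal total spin.

For $i=0,1,2$ define signed measures on $[0,1]$ by
\begin{equation}
 \nu_i(\phi)=Z^{-1}\Tr\big(P\Delta^i\phi(\hat\rho)\big).
\end{equation}
Then $\nu_0$ is the probability measure appearing in \eqref{eq:main2}. Conjugating by the matrix that exchanges $|0\rangle$ and $|1\rangle$ shows that each $\nu_i$ is invariant under $\rho\mapsto\br$.

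By \eqref{eq:P},
\[
 \Tr\big(P\ue^{(\Sigma_++\Sigma_-)/N}\big)=\Tr\big(P\ue^{2\hat\rho-1}\big)\le\ue Z .
\]
Every word in the expansion of the left side contributes non-negatively, so
\begin{equation}\label{eq:TV}
 \Tr\big(P(1+\hat\mu)^2\big)\le CZ .
\end{equation}
The entries of $\Delta$ are bounded in modulus by those of $1+\hat\mu$. Hence each $\nu_i$ has bounded total variation.

We also need a bound near the endpoints. Let $\Tr_n$ be the trace over $|I|=n$. Cyclicity and the relation $[\Sigma_+,\Sigma_-]=N(2\hat\rho-1)$ give
\[
 \Tr_n(P\Sigma_+\Sigma_-)=\sum_{j<n}(N-2j)\Tr_jP\le NZ .
\]
Consequently, for $1/N\le\theta\le1/2$,
\begin{equation}\label{eq:ends}
 |\nu_1|\big([0,\theta]\cup[1-\theta,1]\big)\le C\theta .
\end{equation}

On operators that conserve the number of occupied bonds, let
\[
 \cC Y=[\Sigma_+,[\Sigma_-,Y]]=[\Sigma_-,[\Sigma_+,Y]].
\]
Then $\Tr(Y'\cC Y)=\Tr(Y\cC Y')$. For a function $\phi$, extended smoothly beyond $[0,1]$, put $\nabla_\pm\phi(\rho)=\pm N(\phi(\rho\pm1/N)-\phi(\rho))$. Expanding the commutators gives
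\begin{equation}\label{eq:Cphi}
 \cC\phi(\hat\rho)=\big(\Delta-\hat\rho(1-\hat\rho)\big)\nabla_+\nabla_-\phi(\hat\rho)+\hat\rho\,\nabla_-\phi(\hat\rho)-(1-\hat\rho)\nabla_+\phi(\hat\rho).
\end{equation}
Up to terms of order $1/N$, this is the differential operator
\[
 \cD\phi=-(\rho\br\,\phi')'+\Delta\phi'',
\]
in which $\Delta$ is treated as a constant. Since $\Tr(P\Delta^i\cC\phi(\hat\rho))=0$, setting $\Psi=\phi'$ gives
\begin{equation}\label{eq:parts}
 \nu_{i+1}(\Psi')=\nu_i\big((\rho\br\,\Psi)'\big)+O\big(\|\Psi\|_{C^2}/N\big),\qquad i=0,1 .
\end{equation}

\subsection{An identity at a vertex}

\begin{lemma}\label{lem:order}
For every $\psi\in C^4[0,1]$ we have $|\nu_1(\psi)|\le C\eps^{1/6}\|\psi\|_{C^4}$.
\end{lemma}

\begin{proof}
Choose a set of at least $N/(2q^2)$ vertices of the same type and the same valency $d$. Number the incoming and the outgoing bonds at each of them by $1,\dots,d$, using the numbering of Section \ref{sec:model} for type II. For an operator $O$ on $(\mathbb R^2)^{\otimes d}$, let $P[O]$ be the mean, over the chosen vertices $v$, of $P$ with $W_v$ replaced by $O$. The remaining factors $W_u$ intertwine $\Sigma_\pm$. So $\cC P[O]=P[\cC O]$, where $\cC$ on the right is formed from $d$ spins.

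Suppose that $O$ is a sum of $e$ distinct matrix units $|J\rangle\langle I|$ with $|I|=|J|=k$, and that $W_v(J,I)\ge\kappa^2$ for each of them. Let $B_k=\rho^k\br^{\,d-k}$. The entrywise quotient $f_v=O/W_v$, taken to be zero where $O$ vanishes, is bounded and has $\pi_v^\rho(f_v)=eB_k$.

By \eqref{eq:Cphi}, the entries of $\cC^j\phi(\hat\rho)$ for $j\le2$ are bounded by $C\|\phi\|_{C^4}$ times those of $(1+\hat\mu)^2$. The latter are at most $4$, and they vanish if $|I\triangle J|>4$. Move $\cC^j$ onto $\phi(\hat\rho)$, apply Proposition \ref{prop:equil} and \eqref{eq:TV}, and move $\cC^j$ back. This gives
\begin{equation}\label{eq:rule}
 \Tr\big(\phi(\hat\rho)P[\cC^jO]\big)=e\Tr\big(\phi(\hat\rho)P\,(\cD^jB_k)(\hat\rho)\big)+O\big(\eps Z\|\phi\|_{C^4}\big),\qquad j\le2 .
\end{equation}

We apply \eqref{eq:rule} to a linear combination whose left side is identically zero. Let $O_{kl}$ be the sum of all $|J\rangle\langle I|$ with $|I|=|J|=k$ and $|J\setminus I|=l$. Direct calculation gives
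\begin{align}
 (\cC-d)O_{00}&=-O_{10}-O_{11},\label{eq:O1}\\
 (\cC-d)O_{10}&=2O_{11}-dO_{00}-2O_{20}-O_{21},\label{eq:O2}\\
 (\cD-d)B_0&=-d^2B_1+d(d-1)\Delta\br^{\,d-2},\label{eq:B1}\\
 (\cD-d)B_1&=-B_0+2(d-1)B_1-(d-1)^2B_2+\Delta B_1''.\label{eq:B2}
\end{align}

\emph{Type I.} Rule \eqref{eq:rule} applies to $O_{00}$ with $e=1$ and to $O_{10}+O_{11}$ with $e=d^2$. By \eqref{eq:O1} and \eqref{eq:B1},
\[
 \nu_1(\br^{\,d-2}\phi)=O(\eps\|\phi\|_{C^4}).
\]
By reflection the same holds with $\rho^{d-2}$. The sum $\rho^{d-2}+\br^{\,d-2}$ is bounded below, so $\nu_1(\psi)=O(\eps\|\psi\|_{C^4})$.

\emph{Type II.} Now \eqref{eq:rule} does not apply to $O_{10}$. It does apply to $O_{00}$, $O_{11}$, $O_{20}$ and $O_{21}$, since a $2\times2$ minor of $\sigma^v$ that contains a diagonal entry is, up to sign, a product of two off-diagonal entries. The values of $e$ are $1$, $d(d-1)$, $d(d-1)/2$ and $d(d-1)(d-2)$.

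Eliminating $O_{10}$ between \eqref{eq:O1} and \eqref{eq:O2} gives
\[
 (\cC-d)^2O_{00}+(\cC-d+2)O_{11}-dO_{00}-2O_{20}-O_{21}=0 .
\]
By \eqref{eq:B1} and \eqref{eq:B2}, the corresponding polynomial on the right of \eqref{eq:rule} is
\[
 -d\Delta B_1''+d(d-1)\Delta(\cD-d)\br^{\,d-2}=d(d-1)(d-2)\,\br^{\,d-4}\big[(d-3)\Delta^2-(d-1)\rho\br\,\Delta\big].
\]
Remove the factor $\br^{\,d-4}$ by reflection, as before. Then take $\phi=\Psi'$ and eliminate $\nu_2$ with \eqref{eq:parts}. With $a=(d-3)/2>0$, the result is
\begin{equation}\label{eq:ode}
 \nu_1\big(\rho\br\,\Psi'-a(1-2\rho)\Psi\big)=O(\eps\|\Psi\|_{C^5}).
\end{equation}

Let $\|\psi\|_{C^4}\le1$. The function
\[
 \Psi(\rho)=(\rho\br)^a\int_{1/2}^\rho\frac{\psi(s)}{(s(1-s))^{a+1}}\,\ud s
\]
makes the integrand in \eqref{eq:ode} equal to $\psi$, and $|\Psi^{(j)}|\le C(\rho\br)^{-j}$ for $j\le5$. Multiply $\Psi$ by a smooth cutoff that equals one on $[\theta,1-\theta]$ and vanishes within $\theta/2$ of the endpoints. This changes the integrand by a bounded function supported on the set in \eqref{eq:ends}. Hence $|\nu_1(\psi)|\le C(\theta+\eps\theta^{-5})$, and we take $\theta=\eps^{1/6}$.
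\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g\in C^5[0,1]$ with integral zero, let $\Psi(\rho)=(\rho\br)^{-1}\int_0^\rho g$. Then $\|\Psi\|_{C^5}\le C\|g\|_{C^5}$. By \eqref{eq:parts} and Lemma \ref{lem:order},
\[
 |\nu_0(g)|\le C\eps^{1/6}\|g\|_{C^5}.
\]
Smoothing a Lipschitz function on the scale $\eps^{1/30}=\delta^{c}$ gives \eqref{eq:main2}.

Next apply Proposition \ref{prop:equil} with $f_v=(q\max L_b)^{-1}\sum_bL_bn_{b^+}$, summed over the bonds entering $v$. The terms with $I=J$ give
\[
 \frac1Z\sum_IP_{II}\,\Big|\frac{L_I}{\cL}-\frac{|I|}{N}\Big|\le C\Lambda\eps .
\]
Combining this with \eqref{eq:minors}, and with \eqref{eq:main2} for the function $\ue^{2\pi\ui y\rho}$, proves \eqref{eq:main1}.
\end{proof}

\section{Mean square of the determinant}\label{sec:const}

Let $Z(x)=\sum_n\langle|a_n|^2\rangle x^n$. Theorem \ref{thm:main} determines $Z(x)/Z$ for $x$ close to one, so it suffices to compute $Z(x)$ at a single such point. We first open the short periodic orbits and then close them one at a time. Constants may now depend on the constants in Theorem \ref{thm:const}.

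\begin{proof}[Proof of Theorem \ref{thm:const}]
\emph{Step 1: short orbits.} By (a) we may take $T=O(\log N)$. Fix $\beta\in(0,1/4)$ so small that $N^{2\beta}T\delta^c\to0$ and that the entries of $M^r$ are $O(N^{-2\beta})$ for $r\ge\frac\alpha2\log N$. Put $t_0=N^{\beta-1}$. By \eqref{eq:main2},
\begin{equation}\label{eq:match}
 Z=\big(1+o(1)\big)\,Nt_0\,Z(1-t_0).
\end{equation}
Choose $s=O(\log N)$ with $\vartheta^s\le N^{-3}$. Let $\ell=\eta\log N$, where $\eta>0$ is sufficiently small in terms of all the preceding constants. In this proof $\eps^2=\vartheta^{\ell/2}$.

By (c), the primitive orbits of length at most $\ell$ have no bonds in common. None of them visits a bond twice, since it would then share that bond with a shorter primitive orbit. Let $Q$ consist of one bond from each, and let $w_c$ be the weight of the orbit through $c\in Q$. By (b), $\sum_cw_c\le N^{o(1)}$. Since $w_c\ge\kappa^\ell$, we have $|Q|\le N^{\beta/4}$.

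Suppose a trajectory starts at $c\in Q$ and deviates from the orbit of $c$. It then needs at least $\frac\alpha2\log N$ further steps to reach $Q$. Otherwise it would either join two short orbits or create a second primitive orbit of length at most $\alpha\log N$ through $c$, contrary to (c). By the Markov property, at any given time,
\begin{equation}\label{eq:deviate}
 \text{Prob}(\text{the trajectory has deviated and is at a given bond of }Q)=O(N^{-2\beta}).
\end{equation}

Let $M_0$ be $M$ with the rows and columns in $Q$ set to zero. By \eqref{eq:deviate}, the periodic orbits that meet $Q$ and are not repetitions of the short orbits contribute $O(s|Q|N^{-2\beta})$ to $\sum_{r\le s}\Tr M^r/r$. Also $\sum_{r\ge1}(\Tr M^r-1)/r=-\log\det'(1-M)$. Hence
\begin{equation}\label{eq:traces}
 \sum_{r\le s}\frac{\Tr M_0^r-1}{r}=-\log{\det}'(1-M)+\sum_{c\in Q}\log(1-w_c)+o(1).
\end{equation}

\emph{Step 2: the open graph.} Take $\xi=0$, with $x_c=0$ on $Q$ and $x_c=x=1-t$ elsewhere, for $t_0\le t\le1$. Write $X=\mathrm{diag}(x_c)$ and $\bK_{cb}=K_{c^-b^+}$. All $m_j$ vanish, and so does $K_{jk}$ for legs of equal sign.

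Suppose that $F$ is $\eps$-small. There are no forbidden pairs, so \eqref{eq:V3} says that $\bK=(1+O(\eps^2))(M+MX\bK)$, entry by entry. Iterating,
\begin{equation}\label{eq:K}
 \bK=\big(1+O(s\eps^2)\big)\big(G+(MX)^s\bK\big),\qquad G=\sum_{r<s}(MX)^rM .
\end{equation}
The sum rule \eqref{eq:W2} becomes
\begin{equation}\label{eq:sum}
 \sum_c(1-x_c)\bK_{cb}=1-2x_b\bK_{bb}.
\end{equation}
So the columns of $\bK$ sum to at most $1/t$, and
\begin{equation}\label{eq:Kup}
 \big((MX)^s\bK\big)_{cb}\le\frac{2}{tN},\qquad \bK_{cb}\le2G_{cb}+\frac4{tN}.
\end{equation}

If $b,c\notin Q$ and $c$ ends where $b$ starts, then
\[
 G_{cb}\le\kappa^{-1}\sum_{r<s}(M_0^{r+2})_{bb}\le Cs\vartheta^\ell ,
\]
because every periodic orbit avoiding $Q$ is longer than $\ell$. Thus $\bK_{cb}\le\eps^2/2$ for the pairs in \eqref{eq:small}. These entries vanish at $t=1$. By continuity, $F$ is $\eps$-small for all $t\in[t_0,1]$.

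Summing the diagonal of \eqref{eq:K} over $b\notin Q$ gives
\begin{equation}\label{eq:dlog}
 \frac{\ud}{\ud x}\log F(0)=\big(1+O(s\eps^2)\big)\Big(\sum_{r=1}^sx^{r-1}\Tr M_0^r+x^s\Tr(M_0^s\bK)\Big).
\end{equation}
To evaluate the last trace, sum \eqref{eq:sum} over $b$ and use \eqref{eq:Kup} and (b). This gives
\[
 t\sum_{b,c}\bK_{cb}=N+O\big((|Q|+1)N^{o(1)}/t\big),
\]
so $\Tr(M^s\bK)=t^{-1}(1+O(N^{-\beta/2}))$. By \eqref{eq:Kup} again,
\[
 0\le\Tr\big((M^s-M_0^s)\bK\big)\le\sum_{r=0}^s\sum_{c\in Q}(M^r\bK M^{s-r})_{cc}\le\frac{Cs^2|Q|}{tN}.
\]
We may therefore replace the last term of \eqref{eq:dlog} by $x^s/(1-x)$. The integral of the large bracket over $[0,1-t_0]$ is at most $N^{o(1)}$, while $s\eps^2$ decays like a power of $N$. Integrating and using \eqref{eq:traces}, we obtain at $x=1-t_0$
\begin{equation}\label{eq:open}
 F(0)=\big(1+o(1)\big)\,\frac{\prod_{c\in Q}(1-w_c)}{t_0\det'(1-M)} .
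\end{equation}

\emph{Step 3: closing the short orbits.} By \eqref{eq:deviate}, \eqref{eq:K} and \eqref{eq:Kup}, at $x=1-t_0$,
\begin{equation}\label{eq:KQ}
 \bK_{cb}=\delta_{cb}\,w_c\big(1+O(s\eps^2)\big)+O(N^{-\beta}),\qquad b,c\in Q .
\end{equation}
Raise $x_a$ from $0$ to $x$ for one bond $a\in Q$. This multiplies $F(0)$ by $1+x\bK_{aa}$. For $b,c\ne a$ it replaces $\bK_{cb}$ by
\[
 \bK'_{cb}=\frac{\bK_{cb}+x\mu}{1+x\bK_{aa}},
\]
where $\mu$ is the coefficient of $z_{c^-}z_{b^+}z_{a^-}z_{a^+}$ in $F/F(0)$. Taking $\rho=0$ in \eqref{eq:F} shows that $\mu\ge0$.

Apply \eqref{eq:Rayleigh} to the legs $c^-,b^+$ at a point where $z_{a^-}z_{a^+}=u$ and all other variables vanish. For all real $u$,
\[
 \bK_{ca}\bK_{ab}\,u+(1-\bK_{aa}u)(\bK_{cb}-\mu u)\ge0 .
\]
The discriminant is therefore non-positive, which gives $|\sqrt\mu-\sqrt{\bK_{aa}\bK_{cb}}|\le\sqrt{\bK_{ca}\bK_{ab}}$. The triangle inequality in $\mathbb R^2$ then yields
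\[
 \Big|\sqrt{\bK'_{cb}}-\sqrt{\bK_{cb}}\Big|\le\sqrt{\bK_{ca}\bK_{ab}} .
\]

Close the bonds of $Q$ in turn. Since $|Q|N^{-\beta}=o(N^{-\beta/2})$, induction shows that the off-diagonal entries among the bonds still open remain $O(N^{-\beta})$. Each diagonal entry changes in total by $O(|Q|N^{-\beta})$. By \eqref{eq:KQ}, $F(0)$ is multiplied altogether by $(1+o(1))\prod_c(1+w_c)$. With \eqref{eq:F0} and \eqref{eq:open},
\[
 Z(1-t_0)=\big(1+o(1)\big)\,\frac{\prod_{c\in Q}(1-w_c^2)}{t_0\det'(1-M)} .
\]

Finally, $\det(1-M^{(2)})$ is the product of $1-w^2$ over the weights $w$ of all primitive orbits. Those longer than $\ell$ contribute a factor $1+o(1)$, because $\Tr(M^{(2)})^r\le(1-\kappa)^r\Tr M^r$. Now \eqref{eq:match} gives \eqref{eq:const}. The assertion about windows follows from \eqref{eq:main2}, whose error is a negative power of $N$, by approximating the indicator of an interval from above and below by Lipschitz functions.
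\end{proof}

\paragraph{Example 1: $q$-nary graphs.}
The vertices are the integers modulo $V$, with a bond from $v$ to $qv+j$ for each digit $0\le j<q$, so that $N=qV$. Each $\sigma^v$ is the discrete Fourier matrix, or any unitary matrix whose entries have equal modulus. We check the hypotheses of Theorem \ref{thm:const} as $V\to\infty$.

Label the bonds by $b=qv+j$ modulo $N$. After $r$ steps, a trajectory from $b$ is uniform on the $q^r$ consecutive residues starting at $q^rb$. Counting solutions of congruences gives
\begin{equation}\label{eq:qnary}
 |(M^r)_{cb}-1/N|\le q^{-r},\qquad \Tr M^r=1+q^{-r}\big(\gcd(q^r-1,N)-1\big)\le2 .
\end{equation}

Take $R=\lfloor\frac1{16}\log_qN\rfloor$. Two different paths from $v$, of lengths $r,r'\le2R$, can have a common endpoint only if $r\ne r'$. The number $(q^r-q^{r'})v$ is then fixed modulo $V$ by their digits. This leaves $O(q^{6R})$ initial vertices, and so $O(q^{8R})$ irregular vertices. Thus (a) and (b) hold.

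For (c), associate with an infinite path from $v$ the real number $(v+0.j_1j_2\ldots)/V$, where its digits are read in base $q$. Dropping the first bond multiplies this number by $q$ modulo one. If (c) fails, some vertex starts two different infinite paths, one periodic and one eventually periodic, with periods and preperiod at most $\alpha\log N$. Their numbers are rationals with denominators at most $q^{2\alpha\log N}$, and they differ by at most $1/V$. For small $\alpha$ they must be equal. This is impossible, since a number with a purely periodic expansion has no second expansion.

Let $p$ be the largest divisor of $N$ coprime to $q$. Let $c_1,c_2,\dots$ be the lengths of the cycles of multiplication by $q$ on the non-zero residues modulo $p$. By \eqref{eq:qnary}, $\det(1-xM)=(1-x)\prod_i(1-(x/q)^{c_i})$. Since $M^{(2)}=M/q$, Theorem \ref{thm:const} gives
\begin{equation}\label{eq:qconst}
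 \langle|D|^2\rangle\sim N\,\frac{q-1}{q}\prod_i\big(1+q^{-c_i}\big).
\end{equation}
For binary graphs the constant is $1/2$ if $V=2^r$ and $5/8$ if $V=3\cdot2^r$.

\paragraph{Example 2: Laplacians without back-scattering.}
Let $\sigma$ be a symmetric conference matrix of order $d\ge6$ divided by $\sqrt{d-1}$. The self-adjoint matching conditions $\mathbb A_v=1-\sigma$, $\mathbb B_v=1+\sigma$ have scattering matrix $\sigma$, which is equi-transmitting in the sense of \cite{HSW} and of type II. Impose them on $d$-regular graphs whose adjacency eigenvalues, other than the simple eigenvalue $d$, stay away from $\pm d$.

The classical walk is the non-backtracking walk, and $T=O(\log N)$ by its spectral decomposition in \cite{LP}. No vertex is irregular if the girth exceeds $4R$. For bounded $\Lambda$ and girth at least a large multiple of $\log\log N$, Theorem \ref{thm:main} therefore gives the autocorrelation function $\sin\pi y/\pi y$ for the determinant of \cite{HKT}, stripped of its power of $k$ and averaged over energy and fluxes.

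\paragraph{Example 3: Kirchhoff conditions.}
Some restriction on short cycles is necessary, however fast the graph mixes. Consider the magnetic Laplacian with Kirchhoff conditions on a simple graph with valencies between $3$ and $q$. The back-scattering amplitudes have modulus at least $1/3$.

Choose a matching of at least $N/(4q)$ undirected bonds. The sets $I$ formed from both directions of some of these bonds already give $Z\ge(1+3^{-4})^{N/(4q)}$. On the other hand $\langle|a_n|^2\rangle\le\binom Nn$. So $\nu_0$ gives exponentially small mass to a fixed neighbourhood of zero, and the CUE limit fails.

\paragraph{Comparison with the predictions of \cite{T,BHS,HH}.}
The constant $\mathcal A$ is the one given by the diagonal approximation, and \eqref{eq:qconst} agrees with the values predicted for binary and $q$-nary graphs. The results have two limits of scope.
\begin{itemize}
\item We obtain the autocorrelation function with its normalization, and the coefficient variance averaged over any $N^{1-c'}$ consecutive indices. We do not prove convergence of $\langle|a_n|^2\rangle$ for each single $n$.
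\item The stability of $F$ uses exactly two determinants and an independent phase on every directed bond. Higher moments and time-reversal invariant graphs are not covered.
\end{itemize}

\appendix
\section*{Appendix. Coefficients of a stable polynomial}

We prove Lemma \ref{lem:szasz}. The first step is a simple case of the Sz\'asz-type inequality in \cite{BB}.

Let $f$ be stable and multi-affine in at most $2q+1$ variables. Suppose $f(0)=1$ and that its coefficients of degree one and two have modulus at most $2$. For a vector $e$ of zeros and ones, the polynomial $\tau\mapsto f(\tau e)$ has only real roots, by Hurwitz's theorem. Write it as $\prod_i(1+\lambda_i\tau)$. Its first two coefficients bound $\sum\lambda_i^2$, and hence $|f(e)|\le C$. By inclusion--exclusion, every coefficient of $f$ is at most $C$ in modulus.

Now normalize $F(0)=1$, and let $y$ be a vector of variables supported on $A$. Consider
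\[
 f(y,\tau)=(1-m_l\tau)\,F\Big(y+\frac{\tau}{1-m_l\tau}1_l\Big)=F(y)+\tau\big(\partial_lF(y)-m_lF(y)\big).
\]
The map $\tau\mapsto\tau/(1-m_l\tau)$ preserves the upper half-plane. So $f$ is stable and multi-affine, whether or not $l\in A$. The coefficients of $y_k$, $y_jy_k$, $\tau$ and $\tau y_k$ are $m_k$, $m_jm_k-K_{jk}$, $0$ and $-K_{lk}$ respectively.

For any $K_*>\sum_{k\in A}K_{lk}$, the first step therefore applies to $f(y/\eps,\eps\tau/K_*)$. In this polynomial the coefficients of $\prod_{k\in A}y_k$ and $\tau\prod_{k\in A}y_k$ are
\[
 \eps^{-|A|}\,\frac{\partial_AF}{F}(0)\qquad\text{and}\qquad\frac{\eps^{1-|A|}}{K_*}\;\partial_l\frac{\partial_AF}{F}(0).
\]
Both are bounded by $C$, which proves the lemma.

\end{document}
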